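# Rational convexity of singular Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every compact subanalytic subset of $\mathbb C^n$ that is isotropic for a Kähler form is rationally convex, whatever its singularities. The result extends to Stein and projective manifolds, and to smooth Lagrangian immersions with self-intersections of finite order. Some tameness is necessary: we construct a $C^\infty$ Lagrangian immersion of a torus in $\mathbb C^2$ whose image is not rationally convex.

## 1. Introduction

The *rational hull* of a compact set $K\subset\mathbb C^n$ is the set of points $z$ such that every polynomial vanishing at $z$ has a zero on $K$. The set $K$ is *rationally convex* if it equals its rational hull.

Duval [D] and Duval–Sibony [DS] proved that compact embedded submanifolds that are isotropic for a Kähler form are rationally convex. Guedj [Gu] extended this to Stein and projective manifolds. For singular Lagrangians, rational convexity is known for:

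- transverse double points (Gayet [Ga]);
- quadratic self-tangencies (Duval–Gayet [DG]);
- open Whitney umbrellas and cones over Legendrian knots in $\mathbb C^2$ (Shafikov–Sukhov [SS2], Nemirovski–Siegel [NS]).

See [Mi, GS] for converses and [SS1] for local polynomial convexity. Each of the results listed treats isolated singularities of a prescribed type. Duval and Gayet describe the extension of [DS] to immersed Lagrangians as the natural problem. We show that the extension is false for general smooth immersions, and true for all subanalytic singularities, isolated or not.

Call a compact subset $K$ of a manifold **tame** if, for every finite $\nu$, a neighbourhood of $K$ has a $C^\nu$ embedding into some $\mathbb R^N$ that maps $K$ onto a subanalytic set. Call a tame set **isotropic** for $\omega$ if $\omega$ vanishes on its tangent spaces at a dense set of points near which it is a $C^1$ submanifold.

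**Theorem 1.** *Let $K\subset\mathbb C^n$ be a tame compact set, isotropic for a smooth Kähler form on $\mathbb C^n$. Then:*

1. *$K$ is rationally convex;*
2. *every continuous function on $K$ is a uniform limit of rational functions with poles off $K$;*
3. *$K\cap B$ is polynomially convex for every sufficiently small closed ball $B$.*

*If $K$ is a tame compact isotropic set for a Hodge form on a Stein or projective manifold, then every point outside $K$ lies on a positive divisor disjoint from $K$.*

Theorem 1 applies to the image of any real-analytic map $f$ from a compact manifold with $f^*\omega=0$, to compact semialgebraic Lagrangians, and to Lagrangian polyhedra.

It also applies to smooth isotropic immersions $\iota$ of closed manifolds with *self-intersections of finite order* (§8). This means that there are finitely many pairs $p\ne q$ with $\iota(p)=\iota(q)$, and that near each pair
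$$|\iota(x)-\iota(y)|\ge c\,(|x-p|+|y-q|)^\mu$$
for some $c,\mu>0$. Any number of branches may meet. The cases in [Ga] and [DG] have two branches, with $\mu=1$ and $\mu=2$ respectively.

Theorem 1 rests on the following statement, valid in any Kähler manifold.

**Theorem 2.** *Let $K$ be a tame compact isotropic set in a Kähler manifold $(X,\omega)$, and let $U$ be a neighbourhood of $K$. There are $f\in C_c^\infty(U)$, an open set $K\subset\Omega\subset U$ and $\Phi\in C^\infty(\Omega)$ such that $\omega+dd^cf$ is Kähler and equals $dd^c\Phi$ on $\Omega$, $\Phi<0$ on $K$, and $\{\Phi\le0\}$ is compact.*

**Theorem 3.** *There is a $C^\infty$ immersion $T^2\to\mathbb C^2$, Lagrangian for the standard form and at most three-to-one, whose image is not rationally convex. Its rational hull contains a holomorphic disc.*

We do not decide whether a smooth counterexample with only double points exists.

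**Method.** Following [Ga, DG], we look for potentials $\varphi$ with $d^c\varphi=0$ along $K$. Those papers find them by a local computation at each double point. Our main new ingredient is Proposition 7. Every compact subanalytic set carries a semiconvex function whose gradient is tangent to all strata and whose Hessian tends to $+\infty$ in the directions normal to each stratum. For isotropic $K$ the Levi form of this function tends to $+\infty$ along $K$, so it absorbs all bounded errors. This makes an induction over the strata possible.

## 2. Setting and quoted results

Fix $\nu$ large in terms of $n=\dim_{\mathbb C}X$. After shrinking $X$, regard it as a $C^\nu$ submanifold of $\mathbb R^N$ with $K$ subanalytic. Extend the Kähler metric near $K$ to a metric $g$ on $\mathbb R^N$, Euclidean at infinity. Gradients and orthogonal projections refer to $g$. Sections 3 and 4 use only $K\subset(\mathbb R^N,g)$.

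We use Whitney's $C^{1,1}$ extension theorem and the following five results.

**(F1) Lipschitz stratification** (Mostowski [Mo], Parusiński [P, §1]). There is a filtration of $K$ by closed subanalytic sets $K^m$, with $K^{-1}=\emptyset$, such that $S^m=K^m\setminus K^{m-1}$ is empty or an analytic $m$-manifold, and the following holds. Put $T_x=T_xS^m$ for $x\in S^m$, and call a vector field $W$ *tangent* if $W(x)\in T_x$. If $K^{m-1}\subset A\subset K^m$, every Lipschitz tangent field on $A$ extends to one on $K$, with the norm $\sup|W|+\operatorname{Lip}W$ multiplied by at most a fixed constant. Such fields generate bi-Lipschitz flows preserving the strata.

**(F2)** (Kurdyka [Ku]). Each $S^m$ is a finite disjoint union of sets in each of which any two points $x,y$ are joined by a path of length at most $C|x-y|$.

**(F3) Lipschitz conic structure** (Valette [V]). For $p\in K$ and a small closed ball $B$ centred at $p$, there is a homotopy $H_t:K\cap B\to K\cap B$ with $H_0\equiv p$, $H_1=\mathrm{id}$ and
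$$|H_tx-H_ty|\le C|x-y|,\qquad |H_tx-H_{t'}x|\le C|t-t'|\,|x-p|.$$

**(F4) Rectilinearization** (Hironaka; [BM, Theorem 0.2 and §4]). Let $A\subset\mathbb R^M$ be bounded and subanalytic, and let $f_1,\dots,f_s$ be polynomials. Then $A$ is covered by the images of $[-1,1]^M$ under finitely many maps $\pi$, analytic near this cube, with two properties. The set $\pi^{-1}(A)$ is a union of quadrants, that is, sets on which each coordinate has a fixed sign $+$, $-$ or $0$. Each $f_i\circ\pi$ is zero or a monomial times a nowhere vanishing analytic function.

**(F5) Lipschitz selection** (Shvartsman [Sh]). Assign an affine subspace of $\mathbb R^N$ to each point of a metric space. If every subset of at most $2^{N+1}$ points admits a $1$-Lipschitz selection, then the whole space admits a Lipschitz selection.

List all the pieces in (F2) as $E_1,\dots,E_l$, with those of $S^m$ before those of $S^{m+1}$. Let $P_x$ be the projection onto $T_x$, and let $P_x^\perp=I-P_x$. For $x\in S^m$ put $\Delta(x)=\min(1,\operatorname{dist}(x,K^{m-1}))$.

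Apply (F1) on $K^{m-1}\cup\{x\}$ to fields vanishing on $K^{m-1}$. This gives linear maps $\Pi_x(y):\mathbb R^N\to T_y$, for $y\in K$, with
$$\Pi_x(x)=P_x,\qquad \operatorname{Lip}\Pi_x\le C/\Delta(x).\tag{1}$$
Hence $|P_x-P_y|\le C|x-y|/\Delta(x)$ for $x,y\in S^m$. Integrating along the paths in (F2) gives
$$|P_x^\perp(y-x)|\le C|x-y|^2/\Delta(x)\qquad(x,y\in E_j).\tag{2}$$

A real $C^1$ function is **Neumann** if its gradient is tangent at every point of $K$ in its domain. The 1-jet of such a function along $S^m$ is determined by its restriction to $S^m$.

Let $\mathcal N_0$ be the class of Neumann functions that are locally $C^{1,1}$. Let $\mathcal N$ be the class of Neumann functions that are locally semiconvex, locally $C^{1,1/2}$, and whose restriction to each $S^m$ is locally $C^{1,1}$. The class $\mathcal N$ contains $\mathcal N_0$. It is stable under multiplication by nonnegative elements of $\mathcal N_0$, and under composition with smooth functions that are nondecreasing in each variable.

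## 3. The Neumann problem

**Lemma 4.** *Let $W$ be a vector field on $K$ with $\operatorname{Lip}W\le\Lambda$ and $|W|\le\Lambda\delta$, where $0<\delta\le1$. There is $\eta\in C^{1,1}(\mathbb R^N)$, supported within distance $C\delta$ of $\operatorname{supp}W$, such that $\nabla\eta-W$ is tangent and*
$$|D^i\eta|\le C\Lambda\delta^{2-i}\qquad(i=0,1,2).$$
*If $W$ is tangent on $K^m$, then $\eta$ and $d\eta$ vanish on $K^m$. The constant $C$ is independent of $W,\Lambda,\delta$.*

*Proof.* Take $\Lambda=1$ and put $K_j=E_1\cup\dots\cup E_j$. Suppose that $W$ vanishes on $K_{j-1}$, and let $A=E_j\cap\operatorname{supp}W$. Prescribe a 1-jet with value $0$ and gradient $\xi(x)=P_x^\perp W(x)$ on $E_j$. Prescribe the zero jet on $K_{j-1}$ and on $\{\operatorname{dist}(\cdot,A)\ge\delta\}$.

On $E_j$ we have $|W(x)|\le\min(\delta,\operatorname{dist}(x,K_{j-1}))\le\Delta(x)$. So (2) and the estimate preceding it give
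$$|\xi(x)-\xi(y)|\le C|x-y|,\qquad |g_x(\xi(x),y-x)|\le C|x-y|^2\qquad(x,y\in E_j).$$
Also $|\xi(x)|\le C|x-y|$ whenever $y$ carries the zero jet. Whitney's theorem gives an extension $\eta_j$ with $|D^2\eta_j|\le C$. It is supported within $\delta$ of $A$, and the lower-order bounds follow.

The restriction of $W-\nabla\eta_j$ to $K_j$ is tangent, is $O(\delta)$, and vanishes off $A$. Extend it by (F1), truncate it radially at size $C\delta$, and cut it off at distance $\delta$ from $A$. Call the resulting tangent field $\tau_j$. Then $W-\nabla\eta_j-\tau_j$ vanishes on $K_j$ and satisfies the original bounds up to a constant.

After $l$ steps the remainder is zero, and we take $\eta=\sum\eta_j$. If $W$ is tangent on $K^m$, we can take $\eta_j=0$ whenever $E_j\subset K^m$, and the later $\eta_j$ have zero jet on $K^m$. ∎

**Lemma 5.** *(a) There are cutoff functions $0\le\chi\le1$ in $\mathcal N_0$ that equal $1$ near a given compact set and are supported in a given neighbourhood of it.*

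*(b) A compactly supported $C^{1,1}$ function on $S^m$ extends to an element of $\mathcal N_0$ supported in a given neighbourhood of its support.*

*Proof.* For (a), let $f$ be a smooth cutoff. For (b), let $f$ be an extension whose normal derivatives vanish along $S^m$. Apply Lemma 4 to $W=\nabla f$ with $\delta$ small and $\Lambda$ large, and take $f-\eta$. For (a), compose with a smooth map $\mathbb R\to[0,1]$ fixing $0$ and $1$. ∎

## 4. A Neumann function with infinite normal convexity

Write $\lg=\log_2$.

**Lemma 6.** *For each $q$ there is $C$ such that every set $F\subset K$ of at most $q$ points carries a tangent field $v$ with*
$$\Big|v(y)-v(x)-(y-x)\lg\frac1{|x-y|}\Big|\le C|x-y|\qquad(x\ne y\in F).$$

*Proof.* Apply (F4) to each product $A=S^{m_1}\times\dots\times S^{m_q}$ and to the coordinates $f$ of the differences $x_a-x_b$. The field
$$\mathcal E=\sum_i t_i\lg(1/|t_i|)\,\partial_{t_i}$$
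on the cube is bounded and tangent to all quadrants. If $f\circ\pi$ is a monomial times a unit, then
$$\mathcal E(f\circ\pi)=\big(f\lg(1/|f|)+O(|f|)\big)\circ\pi .$$
Write the given tuple as $\pi(t)$, and let $(v(x_a))_a=d\pi_t(\mathcal E)$, which is tangent to $A$. It remains to note that $|f|\lg(|u|/|f|)\le|u|$ when $f$ is a coordinate of a vector $u$. ∎

Near a compact subset of a stratum $S=S^m$, we write $d$ for the $g$-distance to $S$ and $\bar x$ for the point of $S$ nearest to $x$. We put $Q=d^2/2$ and $L=\lg(1/d)$.

**Proposition 7.** *There is $\rho=\rho_0-\eta\in\mathcal N$ on $\mathbb R^N$, with $\eta\in C^{1,1}$ and $\rho_0$ smooth off $K$, such that near each compact subset of each stratum*
$$D^2\rho_0\ge L\,D^2Q-C\ \text{ off }K,\qquad D\rho_0(x)-D\rho_0(\bar x)=L\,DQ(x)+O(d).\tag{3}$$

*Proof.* **Step 1: a quadratic model at each scale.** Let $r$ run through $1,\frac12,\frac14,\dots$. For $x\in\mathbb R^N$ put $d_j(x)=\operatorname{dist}(x,E_j)$ and
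$$e(x,r)=r+\sum_j\min\Big(\frac{d_j(x)}r,\frac r{d_j(x)}\Big).$$
Then $\sum_re(x,r)\le C$, uniformly in $x$.

Let $j$ be the least index with $d_j(x)<r$. Choose $c=c(x,r)\in E_j$ with $|c-x|<r$, and put
$$P_{x,r}=P_c,\qquad q_{x,r}(z)=\tfrac12|P_c^\perp(z-c)|_{g_c}^2 .$$
If there is no such index, put $P_{x,r}=I$ and $q_{x,r}=0$.

We claim that for $|x'-x|\le r/2$, $e=e(x,r)$ and $i\le2$,
$$|P_{x,r}-P_{x',r}|\le Ce,\qquad |D^i(q_{x,r}-q_{x',r})|\le Ce\,r^{2-i}\ \text{ on }B(x,r).\tag{4}$$
This is trivial if $e>1/4$. Otherwise each $d_j(x)$ is either at most $er$ or at least $r/e$. Thus $x$ and $x'$ select the same index, or both select none. If they select one, then $\Delta(c)\ge r/(2e)$, because all lower strata consist of earlier pieces. Now (4) follows from (2) and the estimate preceding it.

**Step 2: summing the scales.** Take a standard smooth partition of unity $\chi_{r,i}$ at scale $r$, subordinate to balls $B(x_{r,i},r/4)$ of bounded overlap. Put
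$$\rho_r=\sum_i\chi_{r,i}\,q_{x_{r,i},r},\qquad \rho_0=\sum_r\rho_r .$$
Then $|D^i\rho_r|\le Cr^{2-i}$ for $i\le2$. So $\rho_0\in C^{1,1/2}$, and the sum is locally finite off $K$. By (4),
$$D^2\rho_r=D^2q_{x,r}+O(e(x,r))\quad\text{on }B(x,r/4).\tag{5}$$
Each $q_{x,r}$ is convex, so $\rho_0$ is semiconvex. Using (5) for $r\ge4|x-y|$ and $|D\rho_r|\le Cr$ for the other scales, we get
$$D\rho_0(y)-D\rho_0(x)=\sum_{r\ge4|x-y|}D^2q_{x,r}\,(y-x)+O(|x-y|).\tag{6}$$

Let $x$ be near a compact subset of $S$. For $Cd(x)\le r\le r_0$, with $r_0$ fixed and small, the point $c(x,r)$ lies in $S$. Hence $D^2q_{x,r}=D^2Q(c)=D^2Q(x)+O(r)$. Summing (5) gives the first part of (3). Formula (6), based at $\bar x$, gives the second part. Applied to two nearby points of $S$, it shows that $D\rho_0$ is locally Lipschitz along $S$.

**Step 3: $V=\nabla\rho_0$ is tangent modulo a Lipschitz field.** By (6),
$$V(y)-V(x)=\sum_{r\ge4|x-y|}(I-P_{x,r})(y-x)+O(|x-y|).\tag{7}$$
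Let $F\subset K$ have at most $q=2^{N+1}$ points. At scale $r$, divide $F$ into clusters by linking points at distance at most $r/(2q)$. Each cluster has diameter at most $r/2$. Choose a point $x_*$ in each cluster, and define on that cluster
$$Y_r(x)=\Pi_{c(x_*,r)}(x)\,(x-x_*)\quad\text{if }e(x_*,r)\le\tfrac14,\qquad Y_r=0\quad\text{otherwise}.$$
The field $Y_r$ is tangent. In the first case, (1) and Step 1 give $\operatorname{Lip}\Pi_{c(x_*,r)}\le Ce(x_*,r)/r$. Together with (4), this shows that in both cases $|Y_r|\le Cr$ and
$$Y_r(y)-Y_r(x)=P_{x,r}(y-x)+O\big(e(x_*,r)|x-y|\big)$$
for $x,y$ in the same cluster. Since $\sum_{z\in F}\sum_re(z,r)\le C$, the tangent field $Y=\sum_rY_r$ satisfies
$$Y(y)-Y(x)=\sum_{r\ge4|x-y|}P_{x,r}(y-x)+O(|x-y|).$$
Adding (7), the increment of $V+Y$ is $(y-x)\lg(1/|x-y|)+O(|x-y|)$. With $v$ from Lemma 6, the field $V+Y-v$ is therefore a selection of the affine spaces $V(x)+T_x$ on $F$, with Lipschitz constant independent of $F$.

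By (F5) there is a Lipschitz field $W$ on $K$ with $W-V$ tangent. Lemma 4 gives $\eta\in C^{1,1}$ with $\nabla\eta-W$ tangent. Then $\rho_0-\eta$ is Neumann. ∎

## 5. Consequences of isotropy

We now restrict all functions to $X$. We use $d^c=i(\bar\partial-\partial)$, so that $d^cf=\omega(\nabla f,\cdot)$, and $d^c\operatorname{Re}F=d\operatorname{Im}F$ for holomorphic $F$. We write $\mathcal Lf$ for the Levi form on a unit vector. For semiconvex functions, lower bounds for $\mathcal Lf$ can be checked almost everywhere.

Every $T_x$ is isotropic. Indeed, two vectors of $T_x$ extend to continuous tangent fields, on which $\omega$ vanishes at a dense set of points. In particular the strata are totally real, and $K=K^n$.

**Positivity.** Since $JT_x\perp T_x$, we have $|P_x^\perp v|^2+|P_x^\perp Jv|^2\ge|v|^2$ for $v\in T_xX$. So (3) gives $\mathcal L\rho\ge cL-C$ near each point of each stratum. Therefore
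$$\mathcal L\rho\to+\infty\quad\text{as we approach }K.\tag{8}$$

Near a compact subset of $S$, let $\rho_S$ be $\rho$ minus an element of $\mathcal N_0$ that equals $\rho$ on $S$ there (Lemma 5). Its 1-jet vanishes on $S$. By (3),
$$D\rho_S=L\,DQ+O(d),\qquad \rho_S=LQ+O(d^2).\tag{9}$$
Thus $(D\rho_S)^2/\rho_S\le2L\,D^2Q+C$. For $h=\rho_S^{2/3}$ it follows that
$$\operatorname{Hess}h=\tfrac23\rho_S^{-1/3}\Big(\operatorname{Hess}\rho_S-\frac{(D\rho_S)^2}{3\rho_S}\Big)\ge\tfrac23\rho_S^{-1/3}\Big(\tfrac L3D^2Q-C\Big).$$
So for small $d>0$,
$$h\ge cL^{2/3}d^{4/3},\qquad |Dh|\le CLd^{1/3},\qquad \mathcal Lh\ge cd^{-2/3}.\tag{10}$$

**Primitives.** We say that $d\psi=\gamma$ *along $K$* if the integral of the 1-form $\gamma$ over each Lipschitz path in $K$ equals the increment of $\psi$.

The differential of a Lipschitz map from an interval or a disc into $K$ takes values in $T_x$ almost everywhere, as one sees at density points of the preimages of the strata. Hence $d^cf=0$ along $K$ for every Neumann function $f$. Likewise $\omega$ vanishes on Lipschitz discs in $K$. By (F3) and Stokes' theorem, $d^c\varphi$ has local primitives along $K$ for every local potential $\varphi$ of $\omega$.

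**Lemma 8.** *Let $p$ range over a compact subset of a stratum $S$, and let $r$ be small. Suppose that $\gamma$ is a Lipschitz 1-form on $B(p,Cr)$ with $\gamma(p)=0$, and that $d\psi=\gamma$ along $K$ there. Then*
$$|\psi(x)-\psi(y)|\le C\operatorname{Lip}(\gamma)\,r\,|x-y|\qquad(x,y\in K\cap B(p,r)).$$

*Proof.* By (F1), a point of $S$ can be moved to all nearby points of $S$ by uniformly bi-Lipschitz homeomorphisms of $K$. Conjugating by these, we obtain contractions $H_t$ of $K\cap B(p,r)$ to $p$ inside $K$ that satisfy the estimates of (F3) uniformly in $p$.

In a chart, consider the ruled surface formed by the segments $[H_tx,H_ty]$. Its area is at most $Cr|x-y|$. Its boundary consists of the segment $[x,y]$, on which $|\gamma|\le C\operatorname{Lip}(\gamma)r$, and two paths in $K$. Apply Stokes' theorem. ∎

## 6. Stein neighbourhoods

By (8), we can fix a compact neighbourhood $Z\subset U$ of $K$ near which $\rho$ is strictly plurisubharmonic (psh).

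**Proposition 9.** *For each $m$ and each open $O\supset K^m$, there is a strictly psh $\Psi\in\mathcal N$ near $Z$ with $\Psi<0$ on $K^m$ and $\Psi>0$ on $Z\setminus O$.*

*Proof.* For $m=-1$ take $\rho$ plus a constant. For the inductive step, let $\Phi$ be such a function for $K^{m-1}$ and the same $O$, scaled so that $\Phi\ge2$ on $Z\setminus O$. The set $A=K^m\cap\{\Phi\ge1\}$ is a compact subset of $S=S^m$. If it is empty, take $\Psi=\Phi-1$.

Otherwise put $\Phi_1=\Phi+\varepsilon\chi_1h$, where $h$ is as in (10) and $\chi_1\in\mathcal N_0$ is a cutoff around $A$. Since $\mathcal L(\chi_1h)\ge-C$, we can fix $\varepsilon>0$ so that $\mathcal L\Phi_1\ge c>0$ near $Z$, off $K^m$.

Choose $a\in\mathcal N_0$ equal to $\Phi$ on $S$ near $A$. Then $\Phi-a\ge-Cd^2$ and $|D(\Phi-a)|\le Cd^{1/2}$ near $A$. So on a small neighbourhood $O'\Subset O\setminus K^{m-1}$ of $A$,
$$\Phi_1-a\ge d^{4/3},\qquad |D(\Phi_1-a)|\le CLd^{1/3},\qquad \mathcal L\Phi_1\ge cd^{-2/3}.\tag{11}$$
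Since $d^ca$ annihilates $TS$, Whitney's theorem gives $b\in C^{1,1}$ with $b=0$ and $db=d^ca$ at the points of $S$ near $\overline{O'}$. Then $w=a+ib$ satisfies $\bar\partial w=O(d)$. Let $\chi\in\mathcal N_0$ be a cutoff around $A$ supported in $O'$.

We shall use $e^{k\Phi_1}-\chi\operatorname{Re}e^{kw}$ for large $k$, after correcting it to a Neumann function. Put $\delta=k^{-7/10}$.

**The correction.** Modulo a tangent field, the gradient of $\chi\cos kb$ is $W=-k\chi\sin(kb)\nabla b$. Apply Lemma 8 with $\gamma=db-d^ca$. On $K\cap\{d\le3\delta\}$, near $\operatorname{supp}\chi$, it gives $|b|\le C\delta^2$ and $\operatorname{Lip}b\le C\delta$. Hence $|W|\le Ck^2\delta^2$ and $\operatorname{Lip}W\le Ck^2\delta$ there.

Split $W$ into two parts using a cutoff that equals $1$ for $d\le2\delta$ and $0$ for $d\ge3\delta$. Apply Lemma 4 to the inner part with $\Lambda=Ck^2\delta$. Apply it to the outer part with $\Lambda=Ck^2$ and a small multiple of $\delta$. We obtain $\eta_k$, supported in $O'$ and vanishing on $K^m$, with $\chi\cos kb-\eta_k\in\mathcal N_0$ and
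$$\|\eta_k\|_{C^{1,1}}\le Ck^2,\qquad |D^i\eta_k|\le Ck^2\delta^{3-i}\ \text{ on }\{d<\delta\}\quad(i\le2).$$
Define
$$E=e^{k\Phi_1}-e^{ka}(\chi\cos kb-\eta_k).$$
This function is continuous, and it belongs to $\mathcal N$ off $K^m$.

**$E$ is strictly psh off $K^m$ for large $k$.** For a unit vector $v$ put $\alpha=|\partial a(v)|$ and $\beta=|\partial\Phi_1(v)|$. Then
$$\mathcal Le^{k\Phi_1}=ke^{k\Phi_1}(\mathcal L\Phi_1+k\beta^2).\tag{12}$$
Outside $O'$ there is nothing more to prove. On $O'\cap\{d\ge\delta\}$, the second term of $E$ has Levi form $O(k^4e^{ka})$, and $e^{ka}\le e^{k\Phi_1}\exp(-k^{1/15})$ by (11). So (12) dominates there.

Now let $d<\delta$. Each term of order $k^2$ in $\partial\bar\partial(\chi e^{kw})$ contains $\bar\partial w$. Since also $k\le k^2\delta$, we get $|\mathcal L(\chi\operatorname{Re}e^{kw})|\le Ck^2\delta\,e^{ka}$. Further,
$$|\mathcal L(e^{ka}\eta_k)|\le Ce^{ka}\big(k^2\delta+k^3\delta^2\alpha+k^3\delta^3+k^4\delta^3\alpha^2\big)\le Cke^{ka}\big(k\delta+k^3\delta^3\alpha^2\big).$$
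By (11), $\alpha\le\beta+C\delta^{1/3}\log k$. The total error is therefore at most
$$Cke^{ka}\big(k^{3/10}+k^{13/30}\log^2k+k^{9/10}\beta^2\big).$$
On the other hand, (12) is at least $ke^{ka}(ck^{14/30}+k\beta^2)$. This proves the claim.

**Conclusion.** On $K^m$ we have $E=(1-\chi)e^{k\Phi}\le e^k$. On $Z\setminus O$ we have $E\ge e^{2k}$. Let $\Psi$ be a regularized maximum of $E-2e^k$ and $\tau\Phi-1$, with $\tau>0$ small. Near $K^m$ it equals $\tau\Phi-1$, so it has all the required properties. ∎

In particular $K$ has a basis of Stein neighbourhoods, so $H^1(K,\mathcal O)=0$.

Choose local potentials $\varphi_\alpha$ of $\omega$ and local primitives $\psi_\alpha$ of $d^c\varphi_\alpha$ along $K$. On overlaps there are unique holomorphic germs $f_{\alpha\beta}$ along $K$ with real part $\varphi_\alpha-\varphi_\beta$, and with imaginary part $\psi_\alpha-\psi_\beta$ on $K$. Split this cocycle as $f_\alpha-f_\beta$. The functions $\varphi_\alpha-\operatorname{Re}f_\alpha$ and $\psi_\alpha-\operatorname{Im}f_\alpha$ then glue.

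After shrinking $Z$, we obtain a smooth potential $\varphi_0$ of $\omega$ near $Z$ such that $d^c\varphi_0$ has a global primitive along $K$.

## 7. Proof of Theorem 2

Call a function $\varphi$ near $Z$ *admissible* if:

- it is the sum of a $C^{1,1}$ function and an element of $\mathcal N$;
- it equals $\varphi_0$ outside a compact subset of $\operatorname{int}Z$;
- $d^c\varphi=d\psi$ along $K$ for some function $\psi$ on $K$.

We prove the following statement by induction on $m$.

**$(H_m)$** *There are a strictly psh admissible $\varphi$, an open set $K^m\subset\Omega\Subset\operatorname{int}Z$, and a holomorphic function $F$ near $\overline\Omega$ with $\operatorname{Im}F=\psi$ on $K\cap\Omega$, such that $\Phi=\varphi-\operatorname{Re}F$ belongs to $\mathcal N$, is negative on $K^m$, and is positive on $\partial\Omega$.*

Statement $(H_{-1})$ holds with $\varphi=\varphi_0$ and $\Omega=\emptyset$. Statement $(H_n)$ implies Theorem 2: approximate $\varphi$ uniformly by a smooth strictly psh function that still equals $\varphi_0$ near $\partial Z$ (Richberg's theorem), and put $f=\varphi-\varphi_0$.

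Assume $(H_{m-1})$, and write $S=S^m$.

**Step 1: flatten near $K^{m-1}$.** Choose $0<\tau<\min_{\partial\Omega}\Phi$. Let $G$ be smooth, convex, constant on $(-\infty,0]$, and equal to the identity on $[\tau,\infty)$. Replace $\varphi$ on $\Omega$ by $\operatorname{Re}F+G(\Phi)$. The new $\varphi$ is psh and has the same $\psi$. Near $K^{m-1}$ it equals $\operatorname{Re}t$, where $t=F+G(0)$.

We can write
$$\varphi=\varphi_1+\sigma,\qquad \varphi_1\in C^{1,1},\quad\sigma\in\mathcal N,$$
with $\sigma=0$ near $K^{m-1}$ and on $K^m$. To see this, let $\sigma_{\rm old}$ be the previous $\mathcal N$ part. Let $\chi\in\mathcal N_0$ be a cutoff supported in $\Omega$ that equals $1$ near $\Omega\cap\{\Phi\le\tau\}$. First take $\sigma=\chi\,(G(\Phi)-G(0))+(1-\chi)\sigma_{\rm old}$. Then transfer to $\varphi_1$ an extension of $\sigma|_S$ given by Lemma 5(b).

Fix open neighbourhoods $O_1\Subset O_2\Subset O_3$ of $K^{m-1}$ such that, near $\overline{O_3}$, we have $\sigma=0$, $\varphi_1=\operatorname{Re}t$, and $\psi=\operatorname{Im}t$ on $K$. Put $A_i=K^m\setminus O_i$. These are compact subsets of $S$.

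**Step 2: add positivity.** By Lemma 5, choose $a\in\mathcal N_0$ with $a\ge\rho$ on $K^m$ and $a=\rho$ on $S$ near $A_1$. By (9) and semiconvexity, $A_1$ has a thin neighbourhood $T$ on which $\rho-a\ge Ld^2/4$ and $\sigma\ge-Cd^2$. By (8), $\rho-a$ is strictly psh on a neighbourhood $O\subset O_1\cup T$ of $K^m$, which we take relatively compact in $\operatorname{int}Z$.

Let $\Psi$ be given by Proposition 9 for this $O$. Put $u=\rho-a+G_1(\Psi)$, where $G_1\ge0$ is smooth, convex and nondecreasing, vanishes near $\Psi(K^m)$, and has large value and slope at $0$. Then $u\in\mathcal N$ is strictly psh near $Z$, and
$$u\le0\text{ on }K^m,\qquad u\ge1\text{ on }Z\setminus O,\qquad u\ge Ld^2/4\text{ on }T.\tag{13}$$
Moreover $\mathcal Lu\to+\infty$ along $K$.

Take a smooth cutoff $\chi_Z$, supported in $\operatorname{int}Z$, that equals $1$ near $K\cup\overline O\cup\operatorname{supp}(\varphi-\varphi_0)$. Fix $\varepsilon>0$ so that $\varphi+\varepsilon\chi_Zu$ is strictly psh near $Z$.

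**Step 3: extend $t$ almost holomorphically along $S$.** Let $\delta$ be small. Constants in this step do not depend on $\delta$. Call a function *$\delta$-small* if its derivatives of order $i\le2$ are $O(\delta^{2-i})$.

Take a maximal $\delta$-separated set $\{p_i\}\subset A_2$. There are complex-valued functions $\chi_i$ on the $c\delta$-neighbourhood of $A_2$ with the following properties: $\sum\chi_i=1$; $\chi_i$ vanishes off $B(p_i,C\delta)$; $|D^j\chi_i|\le C\delta^{-j}$; and $\bar\partial\chi_i$ vanishes to high order on $S$. Here "high order" means an order that tends to infinity with $\nu$.

To construct them, use local diffeomorphisms that send the totally real manifold $S$ into $\mathbb R^n\subset\mathbb C^n$ and are $\bar\partial$-flat to high order on $S$ [HW]. In these charts, rescale a compactly supported almost holomorphic extension of a nonnegative bump function on $\mathbb R^n$. Then divide by the sum, which is at least $1$ on $A_2$ and has gradient $O(1/\delta)$.

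If $B(p_i,C\delta)\subset O_3$, put $\ell_i=t$. Otherwise, in one of a fixed finite family of holomorphic charts, put
$$\ell_i(z)=\varphi_1(p_i)+i\psi(p_i)+2\,\partial\varphi_1(p_i)(z-p_i).$$
Within distance $O(\delta)$ of $p_i$, the function $\operatorname{Re}\ell_i-\varphi_1$ is $\delta$-small. By Lemma 8, $\operatorname{Im}\ell_i-\psi$ is $O(\delta^2)$ on $K$ there, with Lipschitz constant $O(\delta)$. Consequently $\ell_i-\ell_j$ is $\delta$-small there for neighbouring indices.

So $t'=\sum\chi_i\ell_i$ differs locally from $\ell_i$ by a $\delta$-small function, and $\bar\partial t'$ vanishes to high order on $S$. Also $t'=t$ at the points of $O_2$, so we extend $t'$ by $t$ to all of $O_2$.

Let $\zeta$ be a smooth cutoff at scale $\delta$, supported in the $c\delta$-neighbourhood of $A_2$ and equal to $1$ near $A_2$. Put
$$\varphi_2=\varphi_1+\zeta(\operatorname{Re}t'-\varphi_1),\qquad \psi_2=\psi+\zeta(\operatorname{Im}t'-\psi).$$
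On the neighbourhood $\mathcal V=O_2\cup\operatorname{int}\{\zeta=1\}$ of $K^m$, these equal $\operatorname{Re}t'$ and $\operatorname{Im}t'$. Along $K$ we have $d^c\varphi_2-d\psi_2=\gamma$, where
$$\gamma=\zeta\,(d^c\operatorname{Re}t'-d\operatorname{Im}t')+(\operatorname{Re}t'-\varphi_1)\,d^c\zeta-(\operatorname{Im}t'-\psi)\,d\zeta .$$
Write $\gamma=\omega(W,\cdot)$ at the points of $K$. The estimates above give $|W|\le C\delta$ and $\operatorname{Lip}W\le C$. On $K\cap\mathcal V$ we have $\gamma=d^c\operatorname{Re}t'-d\operatorname{Im}t'$, so $W=0$ on $K^m$.

Lemma 4 gives $\eta_1$ with $\nabla\eta_1+W$ tangent, $|D^2\eta_1|\le C$, and zero 1-jet on $K^m$. It is supported within $C\delta$ of $A_2$, hence outside $O_1$. The function
$$\varphi^*=\varphi_2+\eta_1+\sigma+\varepsilon\chi_Zu$$
is admissible, with primitive $\psi_2$. It differs from $\varphi+\varepsilon\chi_Zu$ by a function with bounded Hessian supported within $C\delta$ of $A_2$. Since $\varphi$ is psh and $\mathcal Lu\to+\infty$ along $K$, the function $\varphi^*$ is strictly psh for small $\delta$. Fix such a $\delta$.

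**Step 4: make $t'$ holomorphic.** We use the method of Hörmander and Wermer [HW]. For small $\lambda>0$ let $\Omega_\lambda=Z\cap\{u<\lambda\}$. By (13), this is a Stein neighbourhood of $K^m$ and $\Omega_{4\lambda}\Subset\mathcal V$. Moreover $d^2=o(\lambda)$ uniformly on $\Omega_{4\lambda}\setminus O_1$ as $\lambda\to0$.

The form $\bar\partial t'$ vanishes on $O_2$ and to high order on $S$. So for $\nu$ large enough,
$$\|\bar\partial t'\|_{C^2(\Omega_{4\lambda})}=O(\lambda^{n+6}).$$
Apply Hörmander's $L^2$ estimate, with a fixed large multiple of $\varphi_0$ as weight. It solves $\bar\partial v=\bar\partial t'$ on $\Omega_{4\lambda}$ with $\|v\|_{L^2}=O(\lambda^{n+6})$.

Since $u$ is Lipschitz, the boundaries of the sets $\Omega_{j\lambda}$, $1\le j\le4$, are at mutual distance at least $c\lambda$. Interior estimates therefore give $\|v\|_{C^2(\Omega_{3\lambda})}=O(\lambda^4)$. Cutting off, we get $\tilde v$ supported in $\Omega_{3\lambda}$, equal to $v$ on $\Omega_{2\lambda}$, with $\|\tilde v\|_{C^2}=O(\lambda^2)$.

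Define $W_2$ by $\omega(W_2,\cdot)=d^c\operatorname{Re}\tilde v-d\operatorname{Im}\tilde v$. Lemma 4 gives $\eta_2$, supported in $\operatorname{int}Z$, with $\nabla\eta_2-W_2$ tangent and $\|\eta_2\|_{C^{1,1}}=O(\lambda^2)$. Put
$$\varphi'=\varphi^*-\operatorname{Re}\tilde v+\eta_2,\qquad \psi'=\psi_2-\operatorname{Im}\tilde v,\qquad F'=t'-\tilde v+\varepsilon\lambda/2 .$$
For small $\lambda$, the function $\varphi'$ is strictly psh and admissible, with primitive $\psi'$. On $\Omega_{2\lambda}$ the function $F'$ is holomorphic, its imaginary part equals $\psi'$ on $K$, and
$$\Phi':=\varphi'-\operatorname{Re}F'=\eta_1+\eta_2+\sigma+\varepsilon u-\varepsilon\lambda/2 .$$
On $K\cap\Omega_{2\lambda}$ we have $W_2=W$. So $\eta_1+\eta_2$ is Neumann there, and $\Phi'\in\mathcal N$.

On $K^m$ we have $\Phi'\le O(\lambda^2)-\varepsilon\lambda/2<0$. On $\partial\Omega_\lambda$ we have $u=\lambda$. There $\eta_1+\sigma$ is zero in $O_1$, and is at least $-Cd^2=-o(\lambda)$ elsewhere. Hence $\Phi'>0$ on $\partial\Omega_\lambda$ for small $\lambda$. This proves $(H_m)$ and Theorem 2. ∎

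## 8. Proof of Theorem 1 and the case of smooth immersions

We use the following criterion, due to Nemirovski [N] in $\mathbb C^n$ and to Boudreaux–Gupta–Shafikov [BGS, Theorems 1.1 and 1.2] for Stein and projective manifolds. Let $\Phi$ be smooth and strictly psh on an open set, with $\{\Phi\le0\}$ compact. If $dd^c\Phi$ extends from a neighbourhood of this set to a Kähler form on $\mathbb C^n$, the set is rationally convex. If it extends to a Hodge form on a Stein or projective manifold, the complement of the set is a union of positive divisors.

Given $p\notin K$, apply Theorem 2 with $p\notin U$. The criterion gives assertion 1 and the final assertion of Theorem 1.

For assertion 3, a small closed ball $B$ that meets $K$ lies in $\operatorname{int}Z$. For $p\in B\setminus K$, Proposition 9 gives a psh function near $B$ that is negative on $K$ and positive at $p$. So $p$ is not in the polynomial hull of $K\cap B$.

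For assertion 2, let $\Omega\subset Z$ be a Stein neighbourhood of $K$. By Proposition 9, each $K^m$ is $\mathcal O(\Omega)$-convex, and $K^m\setminus K^{m-1}$ is a totally real manifold. In this situation the theorem of O'Farrell–Preskenis–Walsh [OPW] says that continuous functions on $K^m$ vanishing on $K^{m-1}$ are uniform limits of functions holomorphic near $K^m$. By the Oka–Weil theorem and induction on $m$, $\mathcal O(\Omega)$ is dense in $C(K)$. Assertion 1 and the rational Oka–Weil theorem finish the proof. ∎

**Immersions with self-intersections of finite order have tame image.** Regard $\iota$ as a map of a closed analytic manifold into $\mathbb R^N$. Fix $\nu$, and take $R$ large in terms of $\nu$ and $\mu$. Approximate $\iota$ in $C^{R+1}$ by a real-analytic map $\iota'$ with the same $R$-jets at the preimages of the multiple points.

Near a multiple point, taken as the origin, extend $\iota'-\iota$ from each branch $B_i$ by tubular projection. Multiply the extension by a cutoff in the variable $\operatorname{dist}(z,B_i)^2/|z|^{2\mu+2}$. Near the origin these terms have disjoint supports apart from the origin itself, and they are $C^\nu$-small when $R$ is large. Away from the multiple points, extend by tubular projection.

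A partition of unity now gives a $C^\nu$-small map $v$ with $(\mathrm{id}+v)\circ\iota=\iota'$. The diffeomorphism $\mathrm{id}+v$ carries the image of $\iota$ onto the image of $\iota'$, which is subanalytic.

## 9. Proof of Theorem 3

We construct a loop that bounds holomorphically, along which every winding number is divisible by every power of $2$.

**Nested triangles.** Let $\ell_1,\ell_2,\ell_3$ be pairwise independent linear forms on $\mathbb R^2$ with sum zero and $\ell_1=x_2$. Write $\ell=(\ell_1,\ell_2,\ell_3)$, and read the index $i$ modulo $3$. Put $a_j=(-1/2)^j$. Let $T_j$ be the triangle bounded by the lines $\ell_i=a_j$, and let $I_{i,j}$ be its sides. The midpoint of $I_{i,j}$ is the common endpoint of $I_{i+1,j+1}$ and $I_{i+2,j+1}$.

Choose a locally finite smooth partition of unity $\chi_\alpha$ on $\mathbb R^2\setminus\{0\}$ and points $x_\alpha$, the whole family invariant under $x\mapsto-x/2$, such that $\operatorname{supp}\chi_\alpha$ meets a side only if $x_\alpha$ lies on that side. Put
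$$u=(u_1,u_2,u_3)=\sum_\alpha\chi_\alpha\,\ell(x_\alpha).$$
Then $\sum u_i=0$, $u_i=a_j$ near $I_{i,j}$, and $|D^qu|\le C_q|x|^{1-q}$. From now on we keep only the triangles with $j\ge0$. We make three modifications, each preserving the first two properties.

1. Cut off $u$ outside a neighbourhood of $T_0$.

2. Near the horizontal side $I=I_{1,0}$, patch $u$ with the map $\ell(\theta(x_1),1)$, so that the two agree near $I$. Here $\theta$ is smooth and nondecreasing. Near the abscissa of each endpoint and of the midpoint of $I$, it is constant and equal to that abscissa.

3. Precompose $u$ with a radial homeomorphism $\Theta$ that is a diffeomorphism off $0$, is the identity outside a small disc, and satisfies $|\Theta(x)|=e^{-1/|x|}$ near $0$. Replace the sides by their preimages.

Now $|D^qu|\le C_q|x|^{-2q}e^{-1/|x|}$ near $0$. So $u$ extends to a compactly supported $C^\infty$ map on $\mathbb R^2$.

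**The immersion.** Put $f_1=0$, $f_2=u_3$ and $f_3=-u_2$, so that $f_{i+1}-f_{i+2}=-u_i$. On a large disc $B\subset\mathbb R^2$ consider the three Lagrangian graphs
$$s_i(x)=x+\sqrt{-1}\,\nabla f_i(x).$$
They agree with the inclusion near $\partial B$, and $s_{i+1}=s_{i+2}$ on every $I_{i,j}$.

Let $\Gamma\subset\mathbb C$ be a smooth Jordan curve containing a long real segment, so that the Lagrangian torus $\Gamma\times\Gamma$ contains $B$. Take a connected threefold cover of this torus, and replace its three sheets over $B$ by $s_1,s_2,s_3$. This is a smooth Lagrangian immersion of $T^2$. For $\Gamma$ large it is at most three-to-one. Call its image $M$.

**The hull.** Let $P$ be a polynomial without zeros on $M$. Choose continuous branches
$$g_i=\frac{\log(P\circ s_i)}{2\pi\sqrt{-1}}$$
on $B$, and put $n_i=g_{i+1}-g_{i+2}$. Then $n_1+n_2+n_3=0$, and $n_i$ takes a constant integer value $n_{i,j}$ on $I_{i,j}$. Evaluating at the midpoint of $I_{i,j}$ gives
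$$n_{i,j}+n_{i+1,j+1}+n_{i+2,j+1}=0.$$
Summing over $i$, the integers $N_j=\sum_in_{i,j}$ satisfy $N_j=-2N_{j+1}$. So $N_0$ is divisible by every power of $2$, and hence $N_0=0$.

At the two ends of $I$, the function $n_3$ takes the values $n_{3,0}$ and $-n_{1,0}-n_{2,0}$. These are equal because $N_0=0$. Since $n_3=g_1-g_2$, the polynomial $P$ has winding number zero along the loop formed by $s_1(I)$ and $s_2(I)$.

This loop lies in the complex line $\{z_2=1\}$. Its two arcs are
$$z_1=x_1\qquad\text{and}\qquad z_1=x_1+\sqrt{-1}\,c\,\theta'(x_1),$$
where $c=\partial\ell_3/\partial x_1\ne0$. Since $\theta'\ge0$ and $\theta$ is not constant on $I$, the loop has constant index $1$ or $-1$ on the nonempty open set $D$ between the arcs, and index $0$ at the other points off the loop. By the argument principle, $P$ has no zero on $D\times\{1\}$.

Thus $D\times\{1\}$ lies in the rational hull of $M$. It is not contained in $M$, because an immersed Lagrangian surface contains no open piece of a complex line. ∎
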